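\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conjone}{Conjecture 1}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\rank}{\operatorname{\underline{rank}}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Intervals and a conjecture of GLS in type $\widetilde C$]
{Intervals on a line and the Geiss--Leclerc--Schr\"oer conjecture for string algebras of affine type $\widetilde{C}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Lin and Su determined the Auslander--Reiten quivers and the $\tau$-locally free modules of the string algebras of affine type $\widetilde C$. They deduced that the rank vectors of these modules are the positive roots, as conjectured by Geiss, Leclerc and Schr\"oer. We give a short proof of these results, over any field and for all orientations at once. Strings are drawn as intervals on a line, and both the Auslander--Reiten translation and the rank vector are read off at the two ends.
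\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field. To a Cartan matrix $C$ with a symmetrizer $D$ and an orientation $\Omega$, Geiss, Leclerc and Schr\"oer \cite{GLS1} attach a finite dimensional algebra $H=H(C,D,\Omega)$, given by a quiver with vertices $1,\dots,n$ and relations. Put $H_i=e_iHe_i$. A module $M$ is \emph{locally free} if every $M_i=e_iM$ is free over $H_i$, and the ranks then form the vector $\rank M\in\Z^n$. An indecomposable module $M$ is \emph{$\tau$-locally free} if all its Auslander--Reiten translates $\tau^kM$, $k\in\Z$, are locally free. We identify the standard basis of $\Z^n$ with the simple roots $\alpha_1,\dots,\alpha_n$. The following statement is a theorem in Dynkin type \cite{GLS1}, and was proposed in general in \cite[Conjecture 5.3]{GLS2}.

\begin{conjone}
The rank vectors of the $\tau$-locally free $H$-modules are exactly the positive roots of $C$.
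\end{conjone}

Huang, Lin and Su \cite{HLS} proved this in type $\widetilde C_{n-1}$ with minimal symmetrizer. Lin and Su \cite{LS} later showed that in affine type every positive root occurs, but that other vectors can occur too. Dong, Lin, Lu and Ruan \cite{DLLR} found the exact set of rank vectors in all representation-tame affine cases, using the results of \cite{HLS} as input.

This paper gives a simpler proof of the results of \cite{HLS}. Throughout, $n\geq3$ and $C$ is of type $\widetilde C_{n-1}$: its nonzero off-diagonal entries are $c_{21}=c_{n-1,n}=-2$, and $c_{ij}=-1$ for the other pairs with $|i-j|=1$. The symmetrizer is $D=\operatorname{diag}(2,1,\dots,1,2)$, and $\delta=(1,2,\dots,2,1)$ is the minimal positive imaginary root. Thus
\[
H=KQ/(\varepsilon_1^2,\varepsilon_n^2),
\]
where $Q$ consists of an arbitrary orientation of the graph $1-2-\cdots-n$ and of loops $\varepsilon_1,\varepsilon_n$ at $1$ and $n$. This is a string algebra.

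Let $\Gamma_H$ be the Auslander--Reiten quiver of $H$. In the terminology of \cite{HLS}, a string module is \emph{minimal} if all its neighbours in $\Gamma_H$ have larger dimension. It is \emph{of type $(2,2)$} if two arrows of $\Gamma_H$ end at it and two start from it. Tubes are understood to be stable, and their bottom is level $1$. The four statements below are due to Huang, Lin and Su.

\begin{thmA}
The following is a list, without repetition, of the components of $\Gamma_H$.
\begin{enumerate}
\item A component $\mathcal T_{PI}$ that contains every indecomposable preprojective or preinjective module.
\item A tube $\mathcal T$ of rank $n-1$. The dimension vectors at its bottom add up to $(2,\dots,2)$.
\item A homogeneous tube $\mathcal H_{z,S}$ for each band $z$, up to rotation and inversion, and each simple $K[T,T^{-1}]$-module $S$, up to isomorphism.
\item A component of type $\Z A_\infty^\infty$ for each isomorphism class of minimal string modules of type $(2,2)$.
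\end{enumerate}
\end{thmA}

\begin{thmB}
An indecomposable $H$-module is $\tau$-locally free precisely when it is preprojective, is preinjective, or lies in a tube.
\end{thmB}

\begin{thmC}
The set of rank vectors of $\tau$-locally free $H$-modules is the set of positive roots. Furthermore:
\begin{enumerate}
\item Each positive real root is the rank vector of exactly one $\tau$-locally free module, up to isomorphism.
\item For $m\geq1$, the $\tau$-locally free modules of rank $m\delta$ are
\begin{enumerate}
\item the modules of level $m(n-1)$ in $\mathcal T$, and
\item the modules of level $r$ in the tubes $\mathcal H_{z,S}$, where $z$ has length $2nt$ and $rt\dim_KS=m$.
\end{enumerate}
In particular, they include a family indexed by $K\setminus\{0\}$.
\item Every module $E$ at the bottom of $\mathcal T$ is rigid, that is, $\operatorname{Ext}^1_H(E,E)=0$.
\end{enumerate}
\end{thmC}

\begin{corD}
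Conjecture 1 holds in type $\widetilde C_{n-1}$ for the minimal symmetrizer and every orientation.
\end{corD}

In \cite{HLS}, the minimal strings are computed case by case according to the orientation, and Theorem B is read off from $\Gamma_H$ with the help of a theorem of \cite{GLS1} on rigid modules. Theorem C is obtained for the linear orientation from Coxeter transformations and the root lists of Dlab and Ringel \cite{DR}. Reflection functors then carry it to the other orientations.

Here we unfold $Q$ to a line, so that a string becomes an interval with ends $a<b$. One rule describes how $\tau$ moves the ends (Lemma \ref{lem:tau}). It shows that each pair of ends not lying over a loop carries exactly one $\tau$-locally free module (Proposition \ref{prop:key}). This module has rank $v_b-v_a$ for certain vectors $v_x$, and these differences are the positive roots in their usual coordinates. Beyond elementary Auslander--Reiten theory, we quote only the general theorem of Butler and Ringel on string algebras, on which \cite{HLS} also rests, and the textbook list of roots. We need no Coxeter transformations, reflection functors or Euler form, and no results from \cite{GLS1} or \cite{DR}. The proof of Theorem C does not use Theorem A.

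Several ingredients have precedents. The closest work is that of Castillo G\'omez and Geiss \cite{CG}. They sort locally free strings into three classes by the directions of the two adjacent arrows, as we do. They also show that all indecomposable locally free modules have roots as rank vectors, and that those belonging to a given real root differ only at the loops. They take the strings listed in Theorem B as their definition of $\tau$-locally free strings, and they point to Ricke's thesis \cite[Section 4.5]{Ri} for an earlier study of $\mathcal T_{PI}$ and of the bottom of $\mathcal T$. That $\tau$ moves endpoints is familiar from surface models of gentle algebras \cite{BZ,BC}. Our labelling of the line is the one used for affine signed permutations in \cite[Section 4]{BrR}; see also \cite[Section 8.4]{BB}. For Theorem A we keep the idea of descending to a minimal string, which comes from \cite{HLS} and, for components of type $\Z A_\infty^\infty$, from \cite{Ge}.

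Section 2 states the theorem of Butler and Ringel. Section 3 introduces intervals and proves Theorems A and B. Section 4 compares rank vectors with roots and proves Theorem C, of which Corollary D is the first assertion.

\section{Preliminaries on string algebras}

Modules are finite dimensional left modules, and paths are composed from right to left. We write $P_i=He_i$ and $I_i$ for the indecomposable projective and injective modules. Arguments by duality refer to $\operatorname{Hom}_K(-,K)$. This functor reverses the arrows of $Q$, exchanges $\tau$ and $\tau^{-1}$, and preserves local freeness.

\subsection{Strings and bands}
Each vertex of $Q$ is incident with exactly two arrows, a loop being counted once. For our algebra, a \emph{string} is a walk along arrows of $Q$ and their formal inverses in which no two consecutive letters involve the same arrow. A single vertex is a string, and its two ends correspond to the two incident arrows. The \emph{string module} $M(w)$ has one basis vector for each visit of $w$ to a vertex, and each letter sends the vector at the tail of its arrow to the vector at the head.

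A \emph{band} is a closed walk $z$ of positive length whose powers are strings and which is not itself a proper power. Let $V$ be a finite dimensional indecomposable $K[T,T^{-1}]$-module. The \emph{band module} $M(z,V)$ has a copy of $V$ at each position of the cycle $z$. One letter acts by $T^{\pm1}$ and the others by the identity.

\subsection{The theorem of Butler and Ringel}
To add a \emph{hook} at one end of a string $w$ is to prolong it there, as a string, by one arrow pointing towards $w$ and then by as many arrows pointing away from $w$ as possible. A \emph{cohook} is defined by exchanging ``towards'' and ``away from''. For an arrow $\beta\colon i\to j$, let ${}_-\beta$ be the longest nonzero path ending at $j$ whose last arrow is not $\beta$. Let $\beta_-$ be the longest nonzero path starting at $i$ whose first arrow is not $\beta$. These paths may be trivial. Note that $M(\beta_-)=P_i/H\beta$.

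\begin{thm}[{\cite[Section 3]{BR}}]\label{thm:BR}
\leavevmode
\begin{enumerate}
\item The string modules and the band modules form a list, without repetition, of the indecomposable $H$-modules. Here strings are taken up to inversion, bands up to rotation and inversion, and $V$ up to isomorphism.
\item For a band $z$ and a simple $K[T,T^{-1}]$-module $S$, the modules $M(z,V)$ with $\soc V\cong S$ form a component $\mathcal H_{z,S}$ of $\Gamma_H$. It is a homogeneous tube, and the level of $M(z,V)$ is the length of $V$.
\item The remaining arrows of $\Gamma_H$ are the inclusions $M(w)\to M(w')$, where $w'$ is $w$ with a hook added, and the projections $M(w')\to M(w)$, where $w'$ is $w$ with a cohook added.
\item We have $\tau^{-1}M({}_-\beta)\cong M(\beta_-)$ for every arrow $\beta$. For any other non-injective string module $M(w)$, we have $\tau^{-1}M(w)\cong M(w')$, where the string $w'$ is obtained by adding a hook at each end of $w$ where this is possible and deleting a cohook at each end where it is not.
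\end{enumerate}
\end{thm}

\section{The Auslander--Reiten quiver and the $\tau$-locally free modules}

\subsection{Strings as intervals}
Let $L$ be the line with vertex set $\Z+\frac12$. We name each edge by its midpoint, so the edges are the integers. The group $G$ of maps $x\mapsto\pm x+2nk$, $k\in\Z$, acts on $L$. Fold $L$ onto $Q$ by the $G$-invariant map that sends the vertex $i-\frac12$ to $i$ for $1\leq i\leq n$. The picture shows the names of the edges and the images of the vertices.
\[
\xymatrix@C=1.7pc{
\cdots\ar@{-}[r]&2\ar@{-}[r]^{-1}&1\ar@{=}[r]^{0}&1\ar@{-}[r]^{1}&2\ar@{-}[r]^-{2}&\cdots\ar@{-}[r]^-{n-1}&n\ar@{=}[r]^{n}&n\ar@{-}[r]^-{n+1}&\cdots}
\]
The edges in $n\Z$ lie over the loops, and we call them \emph{mirrors}. The other edges are \emph{ordinary}. An ordinary edge points left or right, as dictated by the arrow of $Q$ below it. The translations in $G$ preserve these directions and the reflections reverse them. Hence any $2n$ consecutive edges include $n-1$ ordinary edges of each direction.

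\begin{defn}
An \emph{interval} consists of two edges $a<b$, called its \emph{ends}, and a choice of direction for each mirror $x$ with $a<x<b$. The edges strictly between $a$ and $b$ are its \emph{inner} edges. An ordinary end is \emph{inward} if it points towards the other end, and \emph{outward} otherwise.
\end{defn}

The vertices between $a$ and $b$, together with the inner edges, fold to a string. The ends themselves are not part of this string. Conversely, a string lifts uniquely to a walk in $L$ once its first vertex is lifted. This walk never turns back, and each loop in the string gives a direction to the mirror above it. Since $G$ is simply transitive on the lifts of a vertex, \emph{strings up to inversion are the $G$-orbits of intervals}. We write $M(w)$ for the module of an interval $w$, and say that it has ends $a,b$ if $w$ does.

The action of $G$ on intervals is free. Indeed, a nontrivial element that preserves $\{a,b\}$ is the reflection in an inner mirror, and it reverses that mirror.

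\subsection{Irreducible maps and the translation}
To \emph{shorten} an interval at an ordinary end $y$ is to replace $y$ by the nearest inner edge that has the direction of $y$, provided there is one.

\begin{lem}\label{lem:dict}
Let $w$ be an interval.
\begin{enumerate}
\item $M(w)$ is locally free if and only if both ends are ordinary.
\item At an inward end one can add a hook but no cohook, at an outward end a cohook but no hook, and at a mirror either of the two. The new end is ordinary. It is inward after a hook and outward after a cohook. Deleting a hook or a cohook is the same as shortening.
\item $M(w)$ is projective if and only if both ends are inward and the inner edges read $\leftarrow\cdots\leftarrow\ \rightarrow\cdots\rightarrow$, where either block may be empty. Reversing all directions gives the condition for $M(w)$ to be injective.
\end{enumerate}
\end{lem}

\begin{proof}
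Each vertex over $i\in\{1,n\}$ lies on exactly one mirror. The two vertices of an inner mirror span a free summand of the $H_i$-module $M(w)_i$. An end that is a mirror gives a one-dimensional summand. This proves (1).

A run of equally directed edges can always be continued through a mirror, by directing the mirror suitably. So the run is maximal exactly when the next edge is ordinary and has the opposite direction. A hook or a cohook added at a right end $x$ therefore looks like
\[
\overset{x}{\leftarrow}\ \rightarrow\cdots\rightarrow\ \overset{y}{\leftarrow}
\qquad\text{or}\qquad
\overset{x}{\rightarrow}\ \leftarrow\cdots\leftarrow\ \overset{y}{\rightarrow},
\]
respectively, where the new end $y$ is ordinary. Left ends are symmetric, and (2) follows. So does (3), since the string of $P_i$ consists of the maximal runs pointing away from a vertex over $i$ on its two sides, and dually for $I_i$.
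\end{proof}

For an ordinary edge $x$, let $\phi(x)$ be the first ordinary edge with the same direction that one meets when walking from $x$ against that direction. Thus $\phi$ is a permutation of the ordinary edges. It shifts those pointing left one place to the right, and those pointing right one place to the left.

\begin{lem}\label{lem:tau}
Let $w$ be an interval with ordinary ends. If $M(w)$ is not injective, then $\tau^{-1}M(w)\cong M(w')$, where the left and right ends of $w'$ arise from those of $w$ by the following rule.
\begin{quote}
An end $x$ moves to $\phi(x)$, unless it meets an inner mirror with the direction of $x$ on the way. In that case it stops at the first such mirror.
\end{quote}
Mirrors that remain inner keep their directions, and new inner mirrors point away from $w$. If $M(w)$ is not projective, the same holds for $\tau M(w)$, with $\phi^{-1}$ in place of $\phi$ and with new inner mirrors pointing towards $w$.
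\end{lem}

\begin{proof}
By Lemma \ref{lem:dict}(2) and the picture in its proof, the rule describes the addition of a hook at an inward end and the deletion of a cohook at an outward end. So it agrees with Theorem \ref{thm:BR}(4) when the string of $w$ is not of the form ${}_-\beta$.

Suppose that the string is ${}_-\beta$. After a reflection, the left end $a$ lies over $\beta$ and points right, the inner edges point left, and the right end $b$ points right. Then $\phi(b)=a$. The rule gives the interval with ends $\phi(a)<a$ and all inner edges pointing left. This is $\beta_-$, as required. The statement about $\tau$ is dual.
\end{proof}

\subsection{The components}
Enumerate the ordinary edges pointing left as $\cdots<x_0<x_1<\cdots$, so that $\phi(x_p)=x_{p+1}$ and $x_{p+n-1}=x_p+2n$. For $p<q$, let $E_{p,q}$ be the module of the interval with ends $x_p,x_q$ whose inner mirrors all point right.

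\begin{prop}\label{prop:tube}
The modules $E_{p,q}$ form a component $\mathcal T$ of $\Gamma_H$. It is a tube of rank $n-1$, in which $E_{p,q}$ has level $q-p$. The dimension vectors at its bottom add up to $(2,\dots,2)$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:BR}(3) and Lemma \ref{lem:dict}(2), the arrows incident with these modules are the $E_{p,q}\to E_{p,q+1}$ and the $E_{p-1,q}\to E_{p,q}$ with $p<q$. By Lemma \ref{lem:tau}, $\tau^{-1}E_{p,q}\cong E_{p+1,q+1}$. A reflection would make both ends point right, so all isomorphisms among these modules come from translations. These shift $(p,q)$ by the multiples of $(n-1,n-1)$. Finally, the intervals of $E_{0,1},\dots,E_{n-2,n-1}$ partition $2n$ consecutive vertices of $L$, and two of these lie over each vertex of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The components in (2) and (3) are given by Proposition \ref{prop:tube} and Theorem \ref{thm:BR}(2).

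\emph{The component $\mathcal T_{PI}$.} The radical of $P_i$ is the direct sum of the modules $H\beta$, where $\beta$ runs over the arrows starting at $i$. If $\beta\colon i\to j$ is not a loop, then $H\beta\cong P_j$. Hence all $P_i$ lie in one component, and dually so do all $I_i$. The module $M((\varepsilon_1)_-)\cong H\varepsilon_1$ is a summand of $\rad P_1$. Its translate $M({}_-(\varepsilon_1))$ is, dually, a summand of $I_1/\soc I_1$. So the two components coincide. This component $\mathcal T_{PI}$ is not a tube, because it contains projectives.

\emph{The components of type $\Z A_\infty^\infty$.} By Lemma \ref{lem:dict}(2), $M(w)$ is minimal exactly when $w$ cannot be shortened. In that case each ordinary end accounts for one arrow at $M(w)$, and each mirror end for one incoming and one outgoing arrow. So the minimal modules of type $(2,2)$ are the $M(u)$ for which both ends $c<d$ of $u$ are mirrors.

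Fix such an interval $u$. For $p,q\in\Z$, form $u_{p,q}$ by adding $p$ hooks on the left and $q$ hooks on the right, where a negative number means that many cohooks. By Lemma \ref{lem:dict}(2), the arrows incident with these modules are
\[
M(u_{p,q})\to M(u_{p+1,q})\quad\text{and}\quad M(u_{p,q})\to M(u_{p,q+1})\qquad(p,q\in\Z),
\]
so they make up a component. Repeated shortening of $u_{p,q}$ always terminates at $u$. Thus $M(u)$ is the only minimal module in this component. Moreover, $gu_{p,q}=u_{p',q'}$ with $g\in G$ implies $gu=u$, whence $g=1$ and $(p,q)=(p',q')$. The component is therefore the grid $\Z^2$.

If both ends of $u_{p,q}$ are inward, then $p,q>0$, so the inner edge $c$ points right and the later inner edge $d$ points left. By Lemma \ref{lem:dict}(3), the grid contains no projective. It thus differs from $\mathcal T_{PI}$ and contains no injective either. The meshes now force $\tau^{-1}M(u_{p,q})\cong M(u_{p+1,q+1})$, so the component has type $\Z A_\infty^\infty$.

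\emph{There are no other components.} In a component of string modules, choose $M(w)$ of least dimension, so that $w$ cannot be shortened. The case of two mirror ends was treated above. After a reflection we may therefore assume that the right end is ordinary. Suppose that it points left, so that all inner edges point right. If the left end points left, then $M(w)$ is in $\mathcal T$. If it points right, then $M(w)$ is projective. If it is a mirror, then adding a hook there gives a projective. When the right end points right, the same argument applies with all directions reversed and with injectives in place of projectives.
\end{proof}

\subsection{$\tau$-locally free modules}

\begin{lem}\label{lem:free}
The indecomposable preprojective and preinjective modules, the modules in $\mathcal T$ and the band modules are $\tau$-locally free. If a projective $P$ has ends $a<b$, then $\tau^{-k}P$ has ends $\phi^k(a)<\phi^k(b)$ for all $k\geq0$.
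\end{lem}

\begin{proof}
A module with two inward ends is not injective. Under $\tau^{-1}$ these ends move away from each other, so they meet no inner mirror and remain ordinary and inward. This proves the claims about preprojective modules, and preinjective modules are dual.

The modules in $\mathcal T$ have ordinary ends, so they are locally free. In a band module, the copies of $V$ over $1$ and $n$ are joined in pairs by loops, each mapping one copy bijectively onto the other. So band modules are locally free too. Both classes are closed under $\tau^{\pm1}$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{prop:key}
For any ordinary edges $a<b$ there is, up to isomorphism, exactly one $\tau$-locally free string module $M[a,b]$ with ends $a,b$. It lies in $\mathcal T$ if $a$ and $b$ have the same direction. It is preprojective if both are inward, and preinjective if both are outward.
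\end{prop}

\begin{proof}
Suppose first that $a$ and $b$ have the same direction. After a reflection, both point left. Apply $\tau^{-1}$ repeatedly to a string module with these ends. As long as the ends are ordinary, they point left, the module is not injective, and both ends move to the right. If some inner mirror points left, then the left end eventually stops at a mirror, and that translate is not locally free. So the module can be $\tau$-locally free only if all inner mirrors point right. This choice gives a module in $\mathcal T$, which is indeed $\tau$-locally free.

Now suppose that both ends are inward; the outward case is dual. Put $a_j=\phi^{-j}(a)$ and $b_j=\phi^{-j}(b)$. The edges $a_j$ point right and increase, while the edges $b_j$ point left and decrease. Let $k\geq0$ be the largest index with $a_k<b_k$. We claim that, for $0\leq j\leq k$,
\begin{equation}\label{eq:proj}
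a_j,b_j\ \text{are the ends of some projective module}\iff j=k.
\end{equation}
By Lemma \ref{lem:dict}(3), the mirrors can be directed so as to give a projective if and only if, among the ordinary edges strictly between $a_j$ and $b_j$, no $\rightarrow$ precedes a $\leftarrow$. The first ordinary $\rightarrow$ after $a_j$ is $a_{j+1}$, and the last ordinary $\leftarrow$ before $b_j$ is $b_{j+1}$. So the condition says that $a_{j+1}>b_{j+1}$, which proves \eqref{eq:proj}.

Let $P$ be a projective with ends $a_k,b_k$. It is unique up to isomorphism. Indeed, the ends determine the support, and if $P_i$ and $P_{i'}$ have the same support, then $Q$ has paths from $i$ to $i'$ and back, so $i=i'$. By Lemma \ref{lem:free}, the module $\tau^{-k}P$ is $\tau$-locally free and has ends $a,b$.

Conversely, let $M$ be $\tau$-locally free with ends $a,b$. Under $\tau$ no end ever stops at a mirror. Hence $\tau^jM$ has ends $a_j<b_j$ as long as it is nonzero. So $\tau^jM$ is a nonzero projective for some $j\leq k$. By \eqref{eq:proj} we have $j=k$, and therefore $M\cong\tau^{-k}P$.
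\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem A, the tubes are $\mathcal T$ and the $\mathcal H_{z,S}$. Lemma \ref{lem:free} gives one implication, and Proposition \ref{prop:key} gives the other.
\end{proof}

\begin{example}
Take $n=3$ and the orientation $1\to2\to3$. The edges $1,2$ point right, the edge $3$ is a mirror, and the edge $4$ points left. There are two intervals with ends $1,4$, and both give locally free modules of rank $(0,1,1)$. If the mirror points right, the module is $P_2=M[1,4]$. If it points left, then $\tau$ moves the end $1$ to $2$, while the end $4$ stops at the mirror. The translate is the simple module at the vertex $3$, which is not locally free.
\end{example}

\section{Application to the conjecture of Geiss, Leclerc and Schr\"oer}

\subsection{Roots}
For $1\leq i<n$ put
\[
v_i=\tfrac12\alpha_1+\alpha_2+\dots+\alpha_i.
\]
Then $v_1,\dots,v_{n-1},\delta$ is a basis of $\mathbb Q^n$, and
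\begin{equation}\label{eq:simple}
\alpha_1=2v_1,\qquad \alpha_i=v_i-v_{i-1}\quad(1<i<n),\qquad \alpha_n=\delta-2v_{n-1}.
\end{equation}
These are the usual coordinates for the root system $C_{n-1}^{(1)}$. By \cite[Theorem 5.6 and Proposition 6.3]{Kac}, the roots are the nonzero vectors of the form
\begin{equation}\label{eq:roots}
\pm v_i\pm v_j+k\delta\qquad(1\leq i,j<n,\ k\in\Z),
\end{equation}
where the signs are independent and $i=j$ is allowed. The imaginary roots are those in $\Z\delta$.

Every ordinary edge is uniquely of the form $x=\pm i+2nk$ with $1\leq i<n$, and we set $v_x=\pm v_i+k\delta$ accordingly. Then $v_{-x}=-v_x$ and $v_{x+2n}=v_x+\delta$. So for $a<b$, the vector $v_b-v_a$ depends only on the $G$-orbit of $\{a,b\}$.

\begin{lem}\label{lem:rank}
Let $a<b$ range over the pairs of ordinary edges.
\begin{enumerate}
\item Every string module with ends $a,b$ has rank vector $v_b-v_a$.
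\item The vectors $v_b-v_a$ are exactly the positive roots, and $v_b-v_a=m\delta$ if and only if $b=a+2nm$.
\item If $v_b-v_a$ is a real root, then it determines the $G$-orbit of $\{a,b\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Both sides are additive when an interval is cut at an ordinary inner edge. So we may assume that $a$ and $b$ are consecutive ordinary edges. Up to $G$, the pair is then $(-1,1)$, or $(i-1,i)$ with $1<i<n$, or $(n-1,n+1)$. The rank vector is $\alpha_1$, $\alpha_i$ or $\alpha_n$, respectively, and the claim is \eqref{eq:simple}.

(2) By \eqref{eq:roots}, the roots are the differences $v_y-v_x$ for distinct ordinary edges $x,y$. By (1), such a difference is positive exactly when $x<y$. The last claim holds because $x\mapsto v_x$ is injective.

(3) Suppose that $v_b+v_{-a}=v_{b'}+v_{-a'}$ is a real root. Modulo $\delta$, it is a nonzero sum of two of the vectors $\pm v_i$, and such a sum determines its summands up to order. After replacing $(a',b')$ by $(-b',-a')$ if necessary, we thus have $a'\equiv a\pmod{2n}$. After a translation, $a'=a$. Then $v_{b'}=v_b$, so $b'=b$.
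\end{proof}

\subsection{The correspondence between modules and roots}

\begin{proof}[Proof of Theorem C]
By Lemma \ref{lem:free} and Proposition \ref{prop:key}, the $\tau$-locally free modules are the band modules and the modules $M[a,b]$. By uniqueness, $M[a,b]$ depends only on the $G$-orbit of $\{a,b\}$.

The powers of a band $z$ lift to walks in $L$ that never turn back, so they pass through $\varepsilon_1$ exactly once every $2n$ steps. Hence $z$ has length $2nt$ for some $t\geq1$, and it visits each vertex of $Q$ exactly $2t$ times. It follows that
\begin{equation}\label{eq:band}
\rank M(z,V)=t(\dim_KV)\,\delta,
\end{equation}
which is a positive imaginary root. The first assertion of the theorem and part (1) now follow from Lemma \ref{lem:rank}.

For (2), the module $M[a,b]$ has rank $m\delta$ if and only if $b=a+2nm$. Such ends have the same direction, so these modules are the $E_{p,\,p+m(n-1)}$. This gives (a). The module of level $r$ in $\mathcal H_{z,S}$ has $\dim_KV=r\dim_KS$, so \eqref{eq:band} gives (b). Any $2n$ consecutive edges of $L$, with their two mirrors directed arbitrarily, fold to a band with $t=1$. Taking $r=m$ and $S=K[T,T^{-1}]/(T-\lambda)$ with $\lambda\in K\setminus\{0\}$ gives the stated family.

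For (3), let $E=E_{p,p+1}$ and let $\beta\colon i\to j$ be the arrow below the edge $x_p$. Then $E=M(\beta_-)=P_i/H\beta$. Since $\beta$ is not a loop, right multiplication by $\beta$ gives a projective resolution $0\to P_j\to P_i\to E\to0$. Hence
\[
\operatorname{Ext}^1_H(E,E)\cong e_jE/\beta E.
\]
The space $e_jE$ is spanned by the classes of the paths from $i$ to $j$. As $n\geq3$, at least one of the vertices $i,j$ carries no loop. If $j$ carries none, then each of these paths has $\beta$ as its last arrow, so $e_jE=\beta E$. If $i$ carries none, then each has $\beta$ as its first arrow, so $e_jE=0$. In both cases $E$ is rigid.
\end{proof}

\begin{thebibliography}{DLLR}

\bibitem[BB]{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[BC]{BC} K. Baur and R. Coelho Sim\~oes, \emph{A geometric model for the module category of a gentle algebra}, Int. Math. Res. Not. IMRN (2021); arXiv:1803.05802.

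\bibitem[BR]{BR} M. C. R. Butler and C. M. Ringel, \emph{Auslander--Reiten sequences with few middle terms and applications to string algebras}, Comm. Algebra 15 (1987), 145--179.

\bibitem[BrR]{BrR} L. G. Brestensky and N. Reading, \emph{Noncrossing partitions of an annulus}, arXiv:2212.14151.

\bibitem[BZ]{BZ} T. Br\"ustle and J. Zhang, \emph{On the cluster category of a marked surface without punctures}, Algebra Number Theory 5 (2011), 529--566.

\bibitem[CG]{CG} A. Castillo G\'omez and C. Geiss, \emph{A geometric construction of $U(\mathfrak n)$ for affine Kac--Moody algebras of type $\widetilde{\mathsf C}_n$}, arXiv:2303.06260.

\bibitem[DLLR]{DLLR} Q. Dong, Z. Lin, M. Lu and S. Ruan, \emph{Representation-tame Gei\ss--Leclerc--Schr\"oer algebras and a revised GLS conjecture on root systems}, arXiv:2609.26503.

\bibitem[DR]{DR} V. Dlab and C. M. Ringel, \emph{Indecomposable representations of graphs and algebras}, Mem. Amer. Math. Soc. 6 (1976), no. 173.

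\bibitem[Ge]{Ge} C. Geiss, \emph{On components of type $\Z A_\infty^\infty$ for string algebras}, Comm. Algebra 26 (1998), 749--758.

\bibitem[GLS1]{GLS1} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Quivers with relations for symmetrizable Cartan matrices I: Foundations}, Invent. Math. 209 (2017), 61--158.

\bibitem[GLS2]{GLS2} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Quivers with relations for symmetrizable Cartan matrices II: Change of symmetrizer}, Int. Math. Res. Not. IMRN (2018), 2866--2898.

\bibitem[HLS]{HLS} H.-L. Huang, Z. Lin and X. Su, \emph{The Auslander--Reiten quivers of string algebras of affine type $\widetilde C$ and a conjecture by Geiss--Leclerc--Schr\"oer}, arXiv:2110.02777. Published as \emph{Components of AR-quivers for string algebras of type $\widetilde C$ and a conjecture by Geiss--Leclerc--Schr\"oer}, J. Algebra 632 (2023), 331--362.

\bibitem[Kac]{Kac} V. G. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

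\bibitem[LS]{LS} Z. Lin and X. Su, \emph{Affine root systems, stable tubes, and a conjecture by Geiss--Leclerc--Schr\"oer}, Int. Math. Res. Not. IMRN (2025), rnae279; arXiv:2402.11946.

\bibitem[Ri]{Ri} C. Ricke, Ph.D. thesis, Universit\"at Bonn (cited after \cite{CG}).

\end{thebibliography}

\end{document}
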